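# The Lyndon–Hochschild–Serre spectral sequence in ordinary continuous cohomology: exact conditions on the quotient

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $1\to K\to G\to Q\to 1$ be an extension of profinite groups. Throughout, $H^*$ is the cohomology of continuous cochains. We give it the quotient of the compact-open topology, which need not be Hausdorff. We write $Q^\delta$ for $Q$ with the discrete topology. We study the classical formula

$$E_2^{rs}=H^r\bigl(Q,H^s(K,M)\bigr)\ \Longrightarrow\ H^{r+s}(G,M).\tag{LHS}$$

Let $R$ be a commutative profinite ring, by default $\hat{\mathbb Z}$. A topological $R[[G]]$-module $M$ is *pro-discrete* if $M=\varprojlim M/U$ over its open submodules $U$. We assume no countability: the pro-discrete modules of Boggi and Corob Cook [BC] are the metrisable ones. Call $M$ *pro-bounded* if every $M/U$ has finite exponent, and *$p$-bounded* if these exponents are powers of the prime $p$. Every profinite module is pro-bounded, but $\mathbb Q_p$ is not.

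### Previous results

For discrete $M$, (LHS) is classical [RZ, Theorem 7.2.4]. The known extensions are of two kinds.

**Changing the meaning of the terms.** The main theorem of [BC, §7] is a spectral sequence for metrisable pro-discrete $M$. Its terms are two-term complexes in the heart of a t-structure. The authors remark, without an example, that no such sequence exists in general for naively defined cohomology. Sheaf-theoretic and condensed methods allow much more general coefficients; see Flach [Fl], Bosco [Bo, Appendix B], Tang [Ta], and Corob Cook–Gheorghiu–Marlasca Aparicio–Wasserman [CGMW, Lemma 6.7]. There the module $H^s(K,M)$ is replaced by a sheaf.

**Restricting the cohomology of the kernel.** Moore [Mo, Theorem 9], for measurable cochains, and Blanc [Bl], for Fréchet modules, assume that $H^s(K,M)$ is Hausdorff. For profinite $M$, [CGMW, Corollary 6.8] gives (LHS) when the groups have finite cohomology with all finite coefficients.

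Hausdorffness already fails for $H^2(\prod_k\mathbb Z/p^k,\mathbb Z_p)$; see §7.

### New results

We make no assumption on $K$ and determine what is needed of $Q$. The standard double complex (§2) gives a natural spectral sequence $E_2^{rs}\Rightarrow H^{r+s}(G,M)$ and natural maps

$$\theta\colon E_2^{rs}\to H^r(Q,H^s(K,M)).$$

We say that **(LHS) holds** if all these maps are bijective.

**Theorem A.** *Suppose $Q$ has a finite subnormal series of closed subgroups with finite or procyclic factors; for example, $Q$ is virtually soluble of finite rank. Then (LHS) holds for every extension with quotient $Q$ and every pro-bounded $M$, in particular for every profinite $M$. Moreover $E_2^{rs}\cong H^r(Q^\delta,H^s(K,M))$.*

**Theorem B.** *For a profinite group $Q$ and a prime $p$, the following are equivalent.*

- (a) *(LHS) holds for every extension with quotient $Q$ and every metrisable $p$-bounded $M$.*
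- (b) *(LHS) holds for the trivial module $\mathbb Z_p$ and every $G=K\rtimes Q$ with $K$ abelian pro-$p$.*
- (c) *The map $H^*(Q,A)\to H^*(Q^\delta,A)$ is bijective for every discrete $\mathbb F_p[[Q]]$-module $A$.*

**Theorem C.** *These conditions fail for every pro-$p$ group with a soluble quotient of infinite rank, such as a non-abelian free pro-$p$ group. Hence, for a soluble pro-$p$ group $Q$, (LHS) holds for all extensions and all profinite modules if and only if $Q$ has finite rank.*

One might try to repair (LHS) by replacing $H^r(Q,-)$ with other functors. The next theorem says exactly when this is possible. Recall that $Q$ has type $\mathrm{FP}_\infty$ over $R$ if $R$ has a resolution by finitely generated free $R[[Q]]$-modules.

**Theorem D.** *For a profinite group $Q$, the following are equivalent.*

- (i) *$Q$ has type $\mathrm{FP}_\infty$ over $R$.*
- (ii) *For every extension with quotient $Q$ and every pro-discrete $R[[G]]$-module $M$, there is a natural spectral sequence*
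$$\operatorname{Ext}^r_{R[[Q]]}\bigl(R,H^s(K,M)\bigr)\Longrightarrow H^{r+s}(G,M),$$
*where Ext is taken in abstract modules.*
- (iii) *For all such $G$ and $M$, $H^*(K,M)=0$ implies $H^*(G,M)=0$.*
- (iv) *Statement (iii) holds for $K=\hat{\mathbb Z}^2$ and $G=K\times Q$.*

*If $Q$ is pro-$p$ and $R=\mathbb Z_p$, it suffices to test (iii) on one metrisable module over $\hat{\mathbb Z}\times Q$.*

So if $Q$ is not of type $\mathrm{FP}_\infty$, no additive functors of the modules $H^s(K,M)$ can serve as the $E_2$-page for all $K$ and $M$.

Finally, neither hypothesis of Theorem A can be dropped, even if we allow arbitrary spectral sequences.

**Proposition E.** *Let $K=\prod_{k\ge1}\mathbb Z/p^k$ and $G=K\times Q$. Let $(Q,M)$ be $(\mathbb Z_p^{\mathbb N},\mathbb Z_p)$ or $(\mathbb Z_p,\mathbb Q_p)$, with trivial action. Then no first-quadrant spectral sequence has the form (LHS).*

The construction in §2 is standard. The implication (i)⇒(ii) of Theorem D is easy, and also follows from the solid formalism. To my knowledge, its converse, Theorems A–C and Proposition E are new.

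I do not decide whether all $p$-adic analytic pro-$p$ groups satisfy (c). A positive answer would imply Prasad's conjecture, stated in [FKRS, §1]. Theorem D does apply to these groups.

## 2. The spectral sequence

We use two standard facts. First, a surjection of profinite groups has a continuous section [RZ, §2.2]. Second, for pro-discrete $M$, the topological group $H^*(G,M)$ is the cohomology of the complex of continuous homomorphisms $\operatorname{Hom}^c_{R[[G]]}(P_\bullet,M)$, for any free profinite resolution $P_\bullet\to R$. For the bar resolution this follows from the discrete case by passing to the limit. Any two resolutions are continuously homotopy equivalent.

For a profinite space $S$, the space $C(S,M)$ of continuous maps carries the uniform topology.

### Sheaves

Put $\Lambda=R[[Q]]$. Let $\mathcal P$ be the category of finite disjoint unions of clopen subsets of the spaces $Q^r$, $r\ge0$, with all continuous maps.

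A *$\Lambda$-sheaf* is a contravariant functor $F$ on $\mathcal P$ that turns finite disjoint unions into products, with compatible $C(S,\Lambda)$-module structures on the groups $F(S)$. This is an elementary variant of a condensed module. Kernels, cokernels, sums and products of sheaves are computed objectwise. A topological $\Lambda$-module $A$, Hausdorff or not, defines a sheaf $\underline A(S)=C(S,A)$.

Put $C^r(Q,F)=F(Q^r)$, with the usual differential

$$df=g_1\cdot\partial_0^*f+\sum_{i=1}^{r+1}(-1)^i\partial_i^*f .$$

Here $\partial_i\colon Q^{r+1}\to Q^r$ are the face maps of the bar construction, and $g_1\in C(Q^{r+1},\Lambda)$ is the first coordinate. Thus $H^*(Q,\underline A)=H^*(Q,A)$.

Restriction to points gives a chain map

$$\rho_F\colon C^\bullet(Q,F)\to C^\bullet(Q^\delta,F(*)).$$

Let $D(F)$ be its cone, and call $F$ **good** if $D(F)$ is acyclic. The functor $D$ is exact and commutes with products. Hence products of good sheaves are good. If two terms of a short exact sequence are good, so is the third.

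### The double complex

Let $X^s=X^s(M)=C(G^{s+1},M)^K$, where $(gf)(x)=gf(g^{-1}x)$. With the homogeneous differential, $X^\bullet$ is a complex of pro-discrete $\Lambda$-modules. Since $R[[G^{\bullet+1}]]$ is a free resolution of $R$ over $R[[K]]$, we have $H^s(X^\bullet)=H^s(K,M)$ topologically. This makes $H^s(K,M)$ a topological $\Lambda$-module, with its usual $Q$-action.

There is an isomorphism

$$X^s\cong C(Q\times G^s,M),\qquad f\mapsto\bigl((gK,y)\mapsto g^{-1}f(g,gy_1,\dots,gy_s)\bigr),\tag{1}$$

under which $Q$ acts only by translation on the first variable. So $X^s$ is coinduced from the trivial group, and the usual contracting homotopy gives

$$H^r(Q,X^s)=0\ \ (r>0),\qquad H^0(Q,X^s)=C(G^{s+1},M)^G.\tag{2}$$

Thus the double complex $C^r(Q,X^s)$ has total cohomology $H^*(G,M)$. Let $\mathcal H^s$ be the $s$-th cohomology sheaf of $\underline{X}^\bullet$. The other filtration gives

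$$E_2^{rs}=H^r(Q,\mathcal H^s)\Longrightarrow H^{r+s}(G,M).$$

A continuous family of cocycles determines a continuous family of classes. This defines a sheaf map

$$\mathcal H^s\to\underline{H^s(K,M)},\tag{3}$$

which is the identity at the one-point space. By definition, (3) induces $\theta$.

## 3. Proof of Theorem A

In this section $Q$ satisfies the hypothesis of Theorem A. We show that both sheaves in (3) are good.

Fix a profinite space $S$ and a point $x\in S$. For a space $Y$, let $Y_x$ be the set of germs at $x$ of continuous maps to $Y$. Because continuous sections exist, $Y\mapsto Y_x$ preserves short exact sequences of profinite groups.

**Lemma 1.** *Let $\tilde Q$ be either $Q_x$ or its subgroup $Q^\delta$ of constant germs. Let $Z$ be a profinite space, and let $P=\mathbb F_p[[Z\times Q]]$, with $Q$ acting by right translation. Then $H_n(\tilde Q,P_x)=0$ for $n>0$, and projection induces $H_0(\tilde Q,P_x)\cong\mathbb F_p[[Z]]_x$.*

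This is homology of abstract groups. The dévissage is modelled on the known comparison theorem for finite coefficients ([FKRS, Theorem 2.10], attributed there to Mislin; see also [Kl, Theorem 4.3]).

*Proof.* Suppose the statement holds, for all $Z$, for a closed normal subgroup $N$ and for $Q/N$. As right $N$-spaces, $Z\times Q\cong(Z\times Q/N)\times N$. Hence $H_*(\tilde N,P_x)$ is concentrated in degree $0$, where projection identifies it equivariantly with $\mathbb F_p[[Z\times Q/N]]_x$. The spectral sequence of the abstract extension $1\to\tilde N\to\tilde Q\to\widetilde{Q/N}\to1$ then proves the statement for $Q$.

It therefore suffices to treat finite groups, $\mathbb Z_p$, and procyclic groups of order prime to $p$. Put $V=\mathbb F_p[[Z]]_x$, with trivial action.

We use that $H_n(\Gamma,V)=0$ for $n>0$ if $\Gamma$ is a uniquely $p$-divisible abelian group. Indeed, its torsion subgroup is a union of finite groups of order prime to $p$. Its torsion-free quotient $\Gamma'$ has $H_n(\Gamma',\mathbb F_p)=\bigwedge^n(\Gamma'/p\Gamma')=0$ by [Br, V.6.4].

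*$Q$ finite.* Then $\tilde Q=Q$, and $P_x=V\otimes\mathbb F_p[Q]$ is free.

*$Q=\mathbb Z_p$, with generator $\gamma$.* Here $P$ consists of power series in $\gamma-1$ with coefficients in $\mathbb F_p[[Z]]$. So
$$0\to P_x\xrightarrow{\gamma-1}P_x\to V\to0$$
is exact. The homology of $\langle\gamma\rangle\cong\mathbb Z$ with coefficients in $P_x$ is therefore $V$, in degree $0$. The exact sequence $0\to\tilde Q\xrightarrow{p}\tilde Q\to\mathbb Z/p\to0$ shows that $\tilde Q/\langle\gamma\rangle$ is uniquely $p$-divisible. The spectral sequence for $\langle\gamma\rangle\subset\tilde Q$ gives the result.

*$Q$ procyclic of order prime to $p$, with generator $\gamma$.* Let $P'=\ker(P\to\mathbb F_p[[Z]])$. By Maschke's theorem at each finite level, $\gamma-1$ is an automorphism of $P'$, hence of $P'_x$. But the central element $\gamma$ acts trivially on $H_*(\tilde Q,P'_x)$, so this homology vanishes. Thus $H_*(\tilde Q,P_x)=H_*(\tilde Q,V)$, and $\tilde Q$ is uniquely $p$-divisible. ∎

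**Proposition 2.** *Every $\mathbb F_p[[Q]]$-sheaf is good.*

*Proof.* Let $\Lambda=\mathbb F_p[[Q]]$. The stalk of $F$ at $x\in S$ is $\varinjlim F(U)$, over the clopen neighbourhoods $U$ of $x$. By compactness, exactness can be checked on stalks. A presheaf is sheafified by taking the colimit over finite clopen partitions, and this does not change its stalks.

For $Y\in\mathcal P$, let $\Lambda\langle Y\rangle$ be the sheafification of the presheaf sending $S$ to the free $C(S,\Lambda)$-module on the set $C(S,Y)$. By Yoneda's lemma, $\operatorname{Hom}(\Lambda\langle Y\rangle,F)=F(Y)$. So $\Lambda\langle Y\rangle$ is projective. Its stalk at $x$ is the free $\Lambda_x$-module on $Y_x$.

Again by Yoneda's lemma, $\rho_F$ is obtained by applying $\operatorname{Hom}(-,F)$ to a chain map $B^\delta_\bullet\to B_\bullet$, where

$$B_r^\delta=\bigoplus_{q\in Q^r}\Lambda\langle *\rangle,\qquad B_r=\Lambda\langle Q^r\rangle .$$

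On stalks, this is the map of bar complexes that computes $H_*(Q^\delta,\Lambda_x)\to H_*(Q_x,\Lambda_x)$. By Lemma 1, with $Z$ a point, it is a quasi-isomorphism. A quasi-isomorphism between non-negative chain complexes of projectives is a homotopy equivalence. Hence so is $\rho_F$. ∎

We pass to the integral case using the standard notion of derived completeness. An abelian group $A$ is *derived $p$-complete* if

$$\sigma\colon A^{\mathbb N}\to A^{\mathbb N},\qquad (a_n)\mapsto(a_n-pa_{n+1})$$

is bijective.

**Lemma 3.** *A $\mathbb Z_p[[Q]]$-sheaf $F$ with derived $p$-complete values is good.*

*Proof.* We have $C(S,\mathbb Z_p[[Q]])/p=C(S,\mathbb F_p[[Q]])$. So the kernel and cokernel of $p\colon F\to F$ are good by Proposition 2. Hence $p$ acts bijectively on each group $H=H^i(D(F))$.

The terms of $D(F)$ are products of values of $F$. So $\sigma$ is an automorphism of the complex $D(F)^{\mathbb N}$, and therefore of $H^{\mathbb N}$. For $a\in H$, the sequence $(p^{-n}a)_n$ lies in $\ker\sigma$. Thus $H=0$. ∎

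*Proof of Theorem A.* Cohomology of complexes of topological abelian groups commutes topologically with products, because a product of open surjections is open. A pro-bounded module is the product over $p$ of the $p$-bounded modules $\varprojlim (M/U)_{(p)}$. We may therefore assume that $M$ is $p$-bounded and $R=\mathbb Z_p$.

Each discrete quotient of $X^s$ is then killed by a power of $p$. So $\sigma$ is an automorphism of the complex of *topological* groups $(X^\bullet)^{\mathbb N}$, with continuous inverse
$$(b_n)\mapsto\Bigl(\sum_{k\ge0}p^kb_{n+k}\Bigr)_n.$$

Applying $C(S,-)$ and then taking cohomology shows that $\mathcal H^s(S)$ is derived $p$-complete. Taking cohomology and then applying $C(S,-)$ shows the same for $C(S,H^s(K,M))$.

By Lemma 3, both sheaves in (3) are good. Since (3) is the identity at the point, $\theta$ is an isomorphism, and both sides are isomorphic to $H^r(Q^\delta,H^s(K,M))$. ∎

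## 4. Proof of Theorem B

Now $Q$ is arbitrary. For a tower of sheaves $(F_n)_{n\ge1}$, let $\lim$ and $\lim^1$ be the kernel and cokernel of $1-\text{shift}$ on $\prod F_n$. Short exact sequences of towers give the usual six-term sequences. If the transition maps are surjective, then $\lim^1=0$. If they are zero, then $\lim=\lim^1=0$. Note also that $A\mapsto\underline A$ is exact on discrete modules.

We first give a criterion for a single extension and module.

**Lemma 4.** *Let $M$ be pro-discrete, with a decreasing neighbourhood basis of open submodules $U_n$. Put*
$$A_n^s=H^s(K,M/U_n),\qquad \mathcal N^s=\lim\nolimits^1\underline{A_n^{s-1}}.$$
*Fix $s$. Then $\theta$ is bijective on $E_2^{rs}$ for all $r$ if and only if $\mathcal N^s$ is good. The group $N^s=\mathcal N^s(*)$ is the closure of $0$ in $H^s(K,M)$.*

*Proof.* Let $L^s=\varprojlim A^s_n$, with the limit topology. By (1), the tower of complexes $\underline{X}^\bullet(M/U_n)$ is surjective, with limit $\underline{X}^\bullet(M)$. This gives the Milnor sequence (compare [J, (2.1)])

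$$0\to\mathcal N^s\to\mathcal H^s\to\underline{L^s}\to0.\tag{4}$$

At the point, it reads $0\to N^s\to H^s(K,M)\to L^s\to0$.

The images of the groups $H^s(K,U_n)$ form a neighbourhood basis of $0$ in $H^s(K,M)$. By the long exact sequence, these images are the kernels of the maps to $A^s_n$. So the topology of $H^s(K,M)$ is pulled back from the Hausdorff group $L^s$. Consequently $N^s$ is the closure of $0$ and is indiscrete. Also, every set-theoretic lift of a continuous map $S\to L^s$ is continuous. We obtain an exact sequence

$$0\to\underline{N^s}\to\underline{H^s(K,M)}\to\underline{L^s}\to0,\tag{5}$$

in which $\underline{N^s}(S)$ consists of all functions $S\to N^s$.

The map (3) sends (4) to (5) and is the identity on $\underline{L^s}$. On the cochain complexes of the left-hand terms it induces exactly $\rho_{\mathcal N^s}$. The five lemma finishes the proof. ∎

**(c)⇒(a).** If $A$ is discrete and killed by a power of $p$, then $\underline A$ is good, by (c) and induction on the exponent.

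Let $(A_n)$ be a tower of such modules, and let $L=\varprojlim A_n$. The images $A'_n$ of $L$ in $A_n$ form a surjective tower with limit $L$. The exact sequence
$$0\to\underline L\to\prod\underline{A'_n}\to\prod\underline{A'_n}\to0$$
shows that $\underline L$ is good. The exact sequence
$$0\to\underline L\to\prod\underline{A_n}\to\prod\underline{A_n}\to\lim\nolimits^1\underline{A_n}\to0$$
then shows that $\lim^1\underline{A_n}$ is good. Apply Lemma 4.

**(a)⇒(b)** is immediate.

**(b)⇒(c).** Let $V$ be a discrete $\mathbb F_p$-vector space with basis $J$. Let $A=C(Q,V)$, with $Q$ acting by translation. We first show that $\underline A$ is good.

Let $V_k$ be the free $\mathbb Z/p^k$-module on $J$, and put

$$B=\bigoplus_{k\ge1}C(Q,V_k).$$

Let $K$ be the Pontryagin dual of $B$, and take $G=K\rtimes Q$ and $M=\mathbb Z_p$. The tower $H^1(K,\mathbb Z/p^n)$ is $T_n=B[p^n]$, with multiplication by $p$ as transition map. By (b) and Lemma 4, the sheaf $\mathcal N^2=\lim^1\underline{T_n}$ is good.

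The generators $p^{\max(k-n,0)}j$ of $V_k[p^n]$, for $j\in J$, identify $T_n/pT_n$ with $\bigoplus_{k\ge1}A$. The transition map from level $n+1$ to level $n$ is the identity on the summands with $k>n$, and zero on the others. So $T/pT$ contains the tower $I_n=\bigoplus_{k\ge n}A$, whose transition maps are inclusions, and the quotient tower has zero transition maps. Clearly $\lim\underline{I_n}=0$.

The kernel of $p\colon T\to pT$ also has zero transition maps. Hence the six-term sequence of $0\to pT\to T\to T/pT\to0$ yields

$$0\to\mathcal N^2\xrightarrow{\ p\ }\mathcal N^2\to\lim\nolimits^1\underline{I_n}\to0.\tag{6}$$

The sequences $0\to I_n\to\bigoplus_kA\to A^{n-1}\to0$ yield

$$0\to\underline{\textstyle\bigoplus_kA}\to\prod_k\underline A\to\lim\nolimits^1\underline{I_n}\to0.\tag{7}$$

By (6), $\lim^1\underline{I_n}$ is good. Write $h^i(A')=H^i(D(\underline{A'}))$, an additive functor of the discrete module $A'$. By (7), the coordinate projections induce a bijection

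$$h^i\Bigl(\bigoplus_kA\Bigr)\to\prod_kh^i(A).$$

We now use an Eilenberg swindle. Given $a\in h^i(A)$, let $y\in h^i(\bigoplus_k A)$ be the element with all coordinates equal to $a$. Let $\iota$ be the inclusion of the first summand, $\tau$ the right shift of $\bigoplus_kA$, and $\Sigma\colon\bigoplus_kA\to A$ the sum map. Comparing coordinates gives $y=\iota_*a+\tau_*y$. Since $\Sigma\iota=1$ and $\Sigma\tau=\Sigma$, we get $\Sigma_*y=a+\Sigma_*y$. So $a=0$, and $\underline A$ is good.

Finally, every discrete $\mathbb F_p[[Q]]$-module $A'$ embeds in some $C(Q,V)$, by $a\mapsto(g\mapsto g^{-1}a)$. If $A''$ is the quotient, then $h^i(A')\cong h^{i-1}(A'')$. Since $h^i=0$ for $i<-1$, induction shows that all the functors $h^i$ vanish. This is (c). ∎

## 5. Proof of Theorem C

The next lemma exploits the smallness of a group algebra inside its completion. Ivanov and Mikhailov [IM] used this phenomenon for $\mathbb Z_p$, through a Baire category argument. We use a counting argument.

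**Lemma 5.** *Let $\Gamma$ be a pro-$p$ group with a subnormal series of length $c$ with procyclic factors. Let $V$ be an infinite profinite $\mathbb F_p[[\Gamma]]$-module. Then there is a discontinuous $\Gamma$-equivariant homomorphism $V\to C(\Gamma,\mathbb F_p)$.*

*Proof.* Put $A=C(\Gamma,\mathbb F_p)$ and $\Lambda=\mathbb F_p[[\Gamma]]$. The ring $\Lambda$ is local, with maximal ideal $\mathfrak m$. It is Noetherian because $\Gamma$ has finite rank [DDMS, Chapter 7].

Suppose $V$ is not finitely generated. By the topological Nakayama lemma, $V/\overline{\mathfrak mV}$ is an infinite product of copies of $\mathbb F_p$, so it has a discontinuous linear form. Compose this form with the inclusion of the constants in $A$.

Now suppose $V$ is generated by $v_1,\dots,v_d$. Their span $V'$ over the abstract group algebra $\mathbb F_p[\Gamma]$ is dense in $V$. We claim that

$$\Lambda\otimes_{\mathbb F_p[\Gamma]}(V/V')\neq0.\tag{8}$$

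Suppose not. Present $V/V'$ as a quotient of the free $\mathbb F_p[\Gamma]$-module on the set $V$. After tensoring with $\Lambda$, each basis vector is a combination of finitely many relations. So for each $v\in V$ we can choose elements $w_1=v,w_2,\dots,w_k\in V$, and finitely many $a_{lj},b_{li}\in\mathbb F_p[\Gamma]$ and $\lambda_l\in\Lambda$, such that

$$\sum_ja_{lj}w_j=\sum_ib_{li}v_i\ \text{ for all }l,\qquad\sum_l\lambda_la_{lj}=\delta_{1j}\ \text{ for all }j.\tag{9}$$

Write each $a_{lj}$ and $b_{li}$ as a sum of group elements, allowing repetitions. The *type* of $v$ records the sizes of the matrices $(a_{lj})$ and $(b_{li})$ and the number of summands in each entry. There are countably many types. For a fixed type, the summands form a *parameter* in $\Gamma^m$, where $m$ depends only on the type.

The submodules $\mathfrak m^eV$ are open. They decrease strictly, by Nakayama's lemma, because $V$ is infinite. So $V_n=V/\mathfrak m^{p^n}V$ has order at least $p^{p^n}$.

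Let $\Gamma_n$ be the closed subgroup generated by the $p^n$-th powers. It has index at most $p^{cn}$. It acts trivially on $V_n$, since $g^{p^n}-1=(g-1)^{p^n}$.

Suppose $v$ and $v'$ have the same type, and their parameters agree modulo $\Gamma_n$. Subtracting their first equations in (9) gives $\sum_ja_{lj}(w_j-w_j')=0$ in $V_n$. Multiplying by $\lambda_l$ and summing over $l$ gives $v=v'$ in $V_n$.

So the elements of one type have at most $p^{cnm}$ images in $V_n$. They therefore lie in a set of Haar measure at most $p^{cnm-p^n}$, for every $n$. This makes $V$ a countable union of null sets, a contradiction. Hence (8) holds.

Next, $A$ is injective as an abstract $\Lambda$-module. Indeed, a left ideal $J$ is finitely generated, so it is closed and every $\Lambda$-linear map $J\to A$ is continuous. Such maps correspond to continuous linear forms on $J$, and these extend to $\Lambda$. So Baer's criterion applies.

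A non-zero cyclic submodule of the module in (8) maps onto $\mathbb F_p\subset A$. By injectivity, this map extends to the whole module. We obtain a non-zero $\Gamma$-map $V\to A$ that vanishes on the dense subgroup $V'$. It is discontinuous. ∎

*Proof of Theorem C.* Take a soluble quotient of $Q$ of infinite rank. Finite rank is preserved by extensions, so some factor of its closed derived series is not finitely generated. Take the first such factor and reduce it modulo $p$. This gives a quotient $\bar Q$ of $Q$ and an extension

$$1\to V\to\bar Q\to\Gamma\to1$$

with $V$ and $\Gamma$ as in Lemma 5.

Let $A=C(\Gamma,\mathbb F_p)$, and let $\varphi\colon V\to A$ be the map given by that lemma. By Proposition 2, $H^2(\Gamma^\delta,A)=H^2(\Gamma,A)=0$. The abstract inflation–restriction sequence therefore shows that $\varphi$ extends to a $1$-cocycle $\bar Q\to A$.

This cocycle is discontinuous, and so is its inflation to $Q$. All $1$-coboundaries are continuous. Hence $H^1(Q,A)\to H^1(Q^\delta,A)$ is not surjective, and (c) fails.

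The last assertion of Theorem C now follows from Theorems A and B. ∎

## 6. Proof of Theorem D

Put $\Lambda=R[[Q]]$.

**(i)⇒(ii).** Let $P_\bullet\to R$ be a resolution by finitely generated free $\Lambda$-modules. It is both a profinite and an abstract free resolution, and every $\Lambda$-map $P_r\to X^s$ is continuous. By (2), the double complex $\operatorname{Hom}_\Lambda(P_\bullet,X^\bullet)$ has total cohomology $H^*(G,M)$. Its other spectral sequence has $E_1^{rs}=\operatorname{Hom}_\Lambda(P_r,H^s(K,M))$, which gives the stated $E_2$-page.

The implications **(ii)⇒(iii)⇒(iv)** are clear. For the remaining one, we realise an arbitrary two-term complex as the cohomology of $\hat{\mathbb Z}$.

**Lemma 6.** *Let $\Gamma$ be a profinite group and $f\colon A\to B$ a morphism of pro-discrete $R[[\Gamma]]$-modules. There is a pro-discrete $R[[\hat{\mathbb Z}\times\Gamma]]$-module $W(f)$ with*

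$$H^*(\hat{\mathbb Z}\times\Gamma,W(f))\cong\mathbb H^*\bigl(\Gamma,[A\xrightarrow{f}B]\bigr).$$

*The right side is continuous hypercohomology, with $A$ in degree $0$. The module and the isomorphism are natural in $f$. The construction commutes with restriction to subgroups of $\Gamma$. If $A$ and $B$ are metrisable, so is $W(f)$.*

*Proof.* Let $W=W(f)$ consist of the sequences $(w_i)_{i\in\mathbb Z}$ with $w_i\in A$ for $i<0$, $w_i\in B$ for $i\ge0$, and $w_i\to0$ as $i\to-\infty$. Define

$$(tw)_0=f(w_{-1}),\qquad(tw)_i=w_{i-1}\quad(i\ne0).$$

For open submodules $U\subset A$ and $U'\subset B$ with $f(U)\subset U'$, and for $n\ge0$, declare the submodule

$$\{w: w_i\in U\text{ for }i<0,\ \ w_i\in U'\text{ for }0\le i<n\}$$

to be open. It is $t$-stable, with quotient $\bigoplus_{i<0}A/U\oplus(B/U')^n$. The module $W$ is the limit of these quotients.

On each quotient, $t$ is locally nilpotent. So every element lies in a finite $t$-stable submodule, on which $1+t$ is an automorphism. We may therefore let the generator $\gamma$ of $\hat{\mathbb Z}$ act as $1+t$. This makes $W$ a pro-discrete $R[[\hat{\mathbb Z}\times\Gamma]]$-module.

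Take the completed tensor product of the standard resolution
$$0\to R[[\hat{\mathbb Z}]]\xrightarrow{\gamma-1}R[[\hat{\mathbb Z}]]\to R\to0$$
with a free resolution of $R$ over $R[[\Gamma]]$. It gives
$$H^*(\hat{\mathbb Z}\times\Gamma,W)=\mathbb H^*\bigl(\Gamma,[W\xrightarrow{t}W]\bigr).$$

As a complex of topological $\Gamma$-modules, $[W\to W]$ is the direct sum of two subcomplexes. The first is $[A\to B]$, in coordinates $-1$ and $0$. The second is $t\colon\{w_{-1}=0\}\to\{w_0=0\}$, which is a topological isomorphism. The lemma follows. ∎

**(iv)⇒(i).** Start with $P_0=\Lambda$. Suppose $P_{n-1}\to\dots\to P_0\to R\to0$ is exact, with $n\geq 1$ and each $P_i$ finitely generated and free. Let $\Omega\subset P_{n-1}$ be the kernel of the leftmost map. It suffices to show that $\Omega$ is finitely generated. The argument is in the spirit of the Bieri–Eckmann criterion.

Give $Y=\bigoplus_{\omega\in\Omega}\Lambda$ the topology with basic open submodules $\bigoplus_\omega J_\omega$, where the $J_\omega$ are arbitrary open ideals of $\Lambda$. This module has three properties.

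- *$Y$ is pro-discrete.* An element of its completion is a family $(\lambda_\omega)$ such that, for every choice of $(J_\omega)$, almost all $\lambda_\omega$ lie in $J_\omega$. Such a family has finite support.
- *Every compact subset of $Y$ lies in a finite subsum.* Otherwise we could choose the $J_\omega$ so that its image in the discrete group $\bigoplus\Lambda/J_\omega$ involves infinitely many coordinates. But that image is finite.
- *The surjection $\pi\colon Y\to\Omega$, $(\lambda_\omega)\mapsto\sum\lambda_\omega\omega$, is continuous.* Given an open submodule $U$ of $\Omega$, choose $J_\omega$ with $J_\omega\omega\subset U$.

Let $Y'=\ker\pi$. The inclusion of complexes

$$j\colon[Y'\to0]\longrightarrow[Y\xrightarrow{\pi}\Omega]$$

induces a map $u\colon W(Y'\to0)\to W(\pi)$ of modules over $\hat{\mathbb Z}\times Q$. Put $M=W(u)$, a module over $\hat{\mathbb Z}^2\times Q$.

Let $\Gamma$ be $1$ or $Q$. By two applications of Lemma 6, $H^*(\hat{\mathbb Z}^2\times\Gamma,M)$ vanishes if and only if $\mathbb H^*(\Gamma,j)$ is bijective. This holds for $\Gamma=1$, because $0\to Y'\to Y\to\Omega\to0$ is exact. By (iv), it holds for $\Gamma=Q$.

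Extend the $P_i$ to a free profinite resolution $P_\bullet$, and use it to compute hypercohomology. The surjection $z\colon P_n\to\Omega$ defines a cocycle $(0,z)$ of degree $n+1$ with coefficients in $[Y\to\Omega]$. Its class lies in the image of $\mathbb H^{n+1}(Q,j)$. Comparing $\Omega$-components, we get

$$z=\pi\circ y+b\circ d_n$$

for some continuous $\Lambda$-maps $y\colon P_n\to Y$ and $b\colon P_{n-1}\to\Omega$.

The compact set $y(P_n)$ lies in a finite subsum $Y_0$. Thus $\Omega=z(P_n)=\pi(Y_0)+b(P_{n-1})$ is finitely generated. This proves (i).

**The pro-$p$ case.** Let $V=\mathbb F_p^{\mathbb N}$, with trivial action. Let $f\colon V^\delta\to V$ be the identity map from the discrete topology to the product topology. By Lemma 6, $M=W(f)$ is metrisable and $H^*(\hat{\mathbb Z},M)=0$. By the same lemma, $H^*(\hat{\mathbb Z}\times Q,M)=0$ if and only if all the maps

$$H^n(Q,\mathbb F_p)\otimes V=H^n(Q,V^\delta)\longrightarrow H^n(Q,V)=H^n(Q,\mathbb F_p)^{\mathbb N}$$

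are bijective. A sequence in the image spans a finite-dimensional subspace of $H^n(Q,\mathbb F_p)$. So bijectivity forces every $H^n(Q,\mathbb F_p)$ to be finite. For a pro-$p$ group, this is equivalent to type $\mathrm{FP}_\infty$ over $\mathbb Z_p$ [SW, §4.2]. ∎

## 7. Proof of Proposition E

The sequences (6) and (7) were derived without using (b). Apply them with trivial quotient group and $V=\mathbb F_p$, so that $K=\prod_k\mathbb Z/p^k$. Together with Lemma 4, they show that the closure $N$ of $0$ in $H^2(K,\mathbb Z_p)$ is a torsion-free $\mathbb Z_p$-module with

$$N/pN\cong\prod_k\mathbb F_p\Big/\bigoplus_k\mathbb F_p\ne0.$$

By compactness of $K$, we have $H^2(K,\mathbb Q_p)=H^2(K,\mathbb Z_p)[1/p]$, and the closure of $0$ in this group contains $N[1/p]$. So in both cases $H^2(K,M)$ contains a copy of the abstract group $M$ with the indiscrete topology.

Suppose a spectral sequence of the form (LHS) exists. Since $Q$ acts trivially, $E_2^{1,2}$ is the group of continuous homomorphisms $Q\to H^2(K,M)$. It therefore contains $\operatorname{Hom}(Q^\delta,M)$.

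This last group has at least $2^{\mathfrak c}$ elements, where $\mathfrak c=2^{\aleph_0}$. For $(\mathbb Z_p^{\mathbb N},\mathbb Z_p)$, the limits along the $2^{\mathfrak c}$ ultrafilters on $\mathbb N$ are distinct homomorphisms. For $(\mathbb Z_p,\mathbb Q_p)$, the $\mathbb Q$-vector space $\mathbb Z_p\otimes\mathbb Q$ has dimension $\mathfrak c$.

No differential enters position $(1,2)$. The outgoing $d_2$ is zero: the torsion subgroup of $K$ is dense, so $H^1(K,M)=0$. The only other outgoing differential is $d_3$. It lands in a subquotient of $H^4(Q,M)$, which has at most $\mathfrak c$ elements because $Q$ is separable. Hence $|E_\infty^{1,2}|\ge2^{\mathfrak c}$.

But $G$ is also separable, so $|H^3(G,M)|\le\mathfrak c$. This is a contradiction. ∎

## References

- [BC] M. Boggi, G. Corob Cook, *Continuous cohomology and homology of profinite groups*, Doc. Math. 21 (2016), 1269–1312.
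- [Bl] P. Blanc, *Sur la cohomologie continue des groupes localement compacts*, Ann. Sci. École Norm. Sup. 12 (1979).
- [Bo] G. Bosco, *On the $p$-adic pro-étale cohomology of Drinfeld symmetric spaces*, arXiv:2110.10683.
- [Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.
- [CGMW] G. Corob Cook, M. Gheorghiu, S. Marlasca Aparicio, T. A. Wasserman, *Solid duality for profinite groups*, arXiv:2607.16446.
- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge, 1999.
- [FKRS] G. Fernández-Alcober, I. Kazachkov, V. Remeslennikov, P. Symonds, *Comparison of the discrete and continuous cohomology groups of a pro-$p$ group*, arXiv:math/0701737.
- [Fl] M. Flach, *Cohomology of topological groups with applications to the Weil group*, Compos. Math. 144 (2008).
- [IM] S. O. Ivanov, R. Mikhailov, *On discrete homology of a free pro-$p$-group*, Compos. Math. 154 (2018).
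- [J] U. Jannsen, *Continuous étale cohomology*, Math. Ann. 280 (1988).
- [Kl] B. Klopsch, *Abstract quotients of profinite groups, after Nikolov and Segal*, arXiv:1601.00343.
- [Mo] C. C. Moore, *Group extensions and cohomology for locally compact groups III*, Trans. Amer. Math. Soc. 221 (1976).
- [RZ] L. Ribes, P. Zalesskii, *Profinite Groups*, Springer, 2000.
- [SW] P. Symonds, T. Weigel, *Cohomology of $p$-adic analytic groups*, in *New Horizons in pro-$p$ Groups*, Birkhäuser, 2000.
- [Ta] J. Tang, *Profinite and solid cohomology*, arXiv:2410.08933.
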